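\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\mathcal{D}\mathit{b}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\rc}{\mathbb{R}\textrm{-}\mathrm{c}}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\tho}{\mathit{T}\mathcal{H}\mathit{om}}
\newcommand{\Rh}{\mathrm{RHom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\imin}[1]{#1^{-1}}
\newcommand{\wtens}{\overset{\mathrm{w}}{\otimes}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[prop]{Remark}
\newtheorem{nt}[prop]{Notations}

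\begin{document}

\title{Relative subanalytic sheaves via direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a subanalytic sheaf $F$ on a product $X\times S$, Monteiro Fernandes and Prelli attach a relative sheaf $F^S$, which retains growth conditions along $X$ only. We give a short proof of their main result, the computation of $\imin\rho\rh(G\boxtimes H,F^{RS})$. On spaces of ultrafilters, $F\mapsto F^S$ is the direct image by one continuous map followed by the inverse image by another, and the result comes from the equality of two composite maps.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ and $S$ be real analytic manifolds and let $Y=X\times S$. Thanks to Kashiwara and Schapira (\cite{KS2}), objects defined by growth conditions, such as tempered distributions, form sheaves on the subanalytic site $Y_{sa}$. When $S$ is a space of parameters, one wants to impose these conditions along $X$ alone. A functor which does this was built by Monteiro Fernandes and Prelli (\cite{MP}), and it has become a basic tool for the relative Riemann--Hilbert correspondence (\cite{MS}, \cite{FMS1}).

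Their definition runs as follows. Let $X_{sa}\times S_{sa}$ be the site given by the family $\T'$ of finite unions of products $U\times V$ of relatively compact subanalytic open sets, the coverings being those which have a finite subcovering. There are morphisms of sites $\rho:Y\to Y_{sa}$, $\eta:Y_{sa}\to X_{sa}\times S_{sa}$ and $\rho'=\eta\circ\rho$. For a sheaf $F$ on $Y_{sa}$, the presheaf
\begin{equation}\label{E:def}
U\times V\mapsto\varprojlim_{W\subset\subset V}\Gamma(U\times W;F)
\end{equation}
has an associated sheaf $F^{S,\sharp}$ on $X_{sa}\times S_{sa}$, and one puts $F^S=\imin\eta F^{S,\sharp}$. The right derived functors are written $(\cdot)^{RS,\sharp}$ and $(\cdot)^{RS}$. The main result of \cite{MP} (Proposition 3.7; we use the numbering of the arXiv version) gives natural isomorphisms
\begin{equation}\label{E:main}
\begin{split}
\imin\rho\rh(G\boxtimes H,F^{RS})&\simeq\imin\rho\rh(G\boxtimes\rho_!H,F)\\
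&\simeq\rh(\CC_X\boxtimes H,\imin\rho\rh(G\boxtimes\CC_S,F))
\end{split}
\end{equation}
for $F\in D^b(\CC_{Y_{sa}})$, $G\in D^b_{\rc}(\CC_X)$ and $H\in D^b_{\rc}(\CC_S)$, where $\rho_!$ is the left adjoint of $\imin\rho$.\\

The proof in \cite{MP} first studies $\T'$-coherent sheaves, in order to commute $\imin\eta$ with $\rh$. It then computes the sections of $F^S$ by shrinking coverings and gluing, passes from open sets to constructible sheaves by an extension theorem of \cite{KS2}, proves a flabbiness property of $F^{S,\sharp}$ for injective $F$, and finally compares stalks. We know of no other proof of \eqref{E:main}. More recent work uses a site $X_{sa}\times S$, which comes from a sequel to \cite{MP}; for it we rely on the accounts in \cite[\S5.a]{FMS2} and \cite[\S2.3]{M}.

In this note we obtain \eqref{E:main}, as Proposition \ref{P:main}, without any of the steps just listed. We replace each site $M_{sa}$ by a space of ultrafilters $\wt M$, and we use the map $\lambda:\wt M\to M$ which sends an ultrafilter to its limit. One has $\imin\rho=\lambda_*$ and $\rho_!=\imin\lambda$. The main observation is that $F^{S,\sharp}=\varphi_*F$, where $\varphi:\wt Y\to\wt X\times\wt S$ is obtained from $\eta$ by replacing the second coordinate with its limit. The maps $\eta$ and $\varphi$ have the same composite with $\lambda\times\lambda$, and \eqref{E:main} follows by adjunction once we know that $R\eta_*\imin\eta\simeq\id$. This last fact (Corollary 2.5 of \cite{MP}) is the only geometric point, and we prove it directly from the triangulation theorem. No result of \cite{MP} is used. The argument also shows that constructibility can be dropped (Remark \ref{R:general}).\\

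Several ingredients are borrowed. The description of subanalytic sheaves as sheaves on a topological space is due to Edmundo and Prelli (\cite{EP}), on the model of the real spectrum, and $\wt M$ is a variant of their $\T$-spectrum. The map $\lambda$ is the analogue of the retraction of a normal spectral space onto its closed points (\cite{CC}; see \cite{A} for related retractions). The map $\varphi$ factors through $\wt X\times S$, which plays the role of the site $X_{sa}\times S$. Open stars are used for the same purpose as here in Proposition 2.2 of \cite{MP}, and the d\'evissage in Section \ref{S:2} is the one from Grothendieck's vanishing theorem (\cite[\S3.6]{G}).

\section{Complements on subanalytic sheaves and ultrafilters}\label{S:1}

We use the notations of \cite{KS1} for sheaves on topological spaces, and those of \cite{KS2} and \cite{P} for subanalytic sheaves. Manifolds are Hausdorff and countable at infinity. Apart from elementary sheaf theory, we need three classical facts.
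\begin{itemize}
\item[(A)] (\cite[\S2.6]{KS1}) If $f:T\to T'$ is a continuous map of topological spaces, $K\in D^b(\CC_{T'})$ and $F\in D^+(\CC_T)$, then
$$Rf_*\rh(\imin fK,F)\simeq\rh(K,Rf_*F).$$
\item[(B)] (\cite[Tag 01FF]{St}) If a space has a basis of quasi-compact open sets which is stable under pairwise intersections, then $H^j(\Omega;\cdot)$ commutes with filtrant inductive limits for all $j$ and all $\Omega$ in this basis.
\item[(C)] (\cite[Proposition 8.2.5]{KS1}) Given finitely many subanalytic subsets of a real analytic manifold, the manifold has a locally finite triangulation with subanalytic open simplices such that each given subset is a union of open simplices.
\end{itemize}

Let $M$ be a real analytic manifold. The site $M_{sa}$ is given by the family $\op^c(M_{sa})$ of relatively compact subanalytic open sets, the coverings being those which have a finite subcovering. We write $W\subset\subset V$ when $W\in\op^c(M_{sa})$ and $\overline W\subset V$.

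Let $\wt M$ be the set of those ultrafilters on the set $M$ which converge in $M$. For any $A\subset M$ put
$$\wt A=\{\alpha\in\wt M;\ A\in\alpha\}.$$
The operation $A\mapsto\wt A$ preserves finite unions, finite intersections and complements. The sets $\wt U$ with $U\in\op^c(M_{sa})$ cover $\wt M$, because an ultrafilter contains every neighborhood of its limit. We take them as a basis of a topology on $\wt M$. For any subanalytic open set $U$, the set $\wt U$ is the union of the $\wt{U\cap W}$ with $W\in\op^c(M_{sa})$, so it is open. Hence $\wt A$ is closed when $A$ is closed and subanalytic.

Consider the maps
$$\rho:M\to\wt M,\qquad\lambda:\wt M\to M,$$
where $\rho(x)$ is the principal ultrafilter at $x$ and $\lambda(\alpha)$ is the limit of $\alpha$. An analytic map $f:M\to N$ induces $\wt f:\wt M\to\wt N$ by taking images of ultrafilters. We have $\imin\rho(\wt A)=A$ and $\wt f^{-1}(\wt B)=\wt{\imin f(B)}$, so $\rho$ and $\wt f$ are continuous. Moreover
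\begin{equation}\label{E:nat}
\lambda\circ\rho=\id,\qquad\wt f\circ\rho=\rho\circ f,\qquad\lambda\circ\wt f=f\circ\lambda.
\end{equation}

\begin{lem}[cf \cite{EP}]\label{L:space}
For $U\in\op^c(M_{sa})$ the set $\wt U$ is quasi-compact. The formula $\Gamma(U;F)=\Gamma(\wt U;F)$ identifies sheaves on $\wt M$ with sheaves on $M_{sa}$.
\end{lem}

\begin{proof}
Let $\{U_i\}$ be a family in $\op^c(M_{sa})$, no finite subfamily of which covers $U$. Then some ultrafilter contains $U$ and all the $U\setminus U_i$. It converges since $\overline U$ is compact, so it is a point of $\wt U$ lying in no $\wt{U_i}$. This proves quasi-compactness.

Thus $U\mapsto\wt U$ is a bijection from $\op^c(M_{sa})$ onto a basis of $\wt M$. It preserves intersections, and the coverings of the site correspond exactly to the open coverings by members of the basis. A sheaf on a space is the same thing as a sheaf on such a basis.
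\end{proof}

We make this identification from now on. The formula $\Gamma(U;F)=\Gamma(\wt U;F)$ extends to all subanalytic open sets $U$, by taking the projective limit over the $U\cap W$. So the direct images by the maps $\rho$ and $\wt f$ are the usual functors $\rho_*$ and $f_*$ of subanalytic sheaf theory, and the same then holds for their left adjoints.

\begin{lem}\label{L:lambda}
For every open set $V\subset M$ one has
\begin{equation}\label{E:lambda}
\imin\lambda(V)=\bigcup_{W\subset\subset V}\wt W,
\end{equation}
so that $\lambda$ is continuous. Moreover $\lambda_*\simeq\imin\rho$. Consequently $R\lambda_*\simeq\imin\rho$, $\imin\lambda\simeq\rho_!$ and $\imin\rho\rho_*\simeq\id$.
\end{lem}

\begin{proof}
If $\lambda(\alpha)\in V$, then $\lambda(\alpha)$ has a neighborhood $W\subset\subset V$, and $W\in\alpha$. Conversely, $W\in\alpha$ implies $\lambda(\alpha)\in\overline W$. This gives \eqref{E:lambda}.

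For $x\in U\in\op^c(M_{sa})$ we get $\rho(x)\in\imin\lambda(U)\subset\wt U$. Hence these sets $\imin\lambda(U)$ form a fundamental system of neighborhoods of $\rho(x)$. This means that the morphism $\lambda_*F\to\lambda_*\rho_*\imin\rho F=\imin\rho F$ is an isomorphism on the stalks at $x$. The last assertions follow from the exactness of $\imin\rho$, the uniqueness of left adjoints and $\lambda\circ\rho=\id$.
\end{proof}

\begin{lem}\label{L:star}
Let $A\subset M$ be subanalytic and let $\alpha\in\wt A$. Then $\alpha$ has a fundamental system of neighborhoods $\wt U$, $U\in\op^c(M_{sa})$, such that $U\cap A$ is contractible.
\end{lem}

\begin{proof}
Let $W\in\op^c(M_{sa})$ belong to $\alpha$, and apply (C) to $W$ and $A$. The set $W\cap A\in\alpha$ is a finite union of open simplices, so one of them, say $\sigma$, belongs to $\alpha$. Let $U$ be the open star of $\sigma$, that is, the union of the open simplices $\tau$ with $\sigma\subset\overline\tau$. Each such $\tau$ meets the open set $W$, hence lies in $W$. Therefore $U\in\op^c(M_{sa})$ and $\alpha\in\wt U\subset\wt W$. The set $U\cap A$ is the union of $\sigma$ and some of these $\tau$, so it is star-shaped with respect to any point of $\sigma$.
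\end{proof}

\section{The case of $X_{sa}\times S_{sa}$}\label{S:2}

Let $p_1,p_2$ be the projections of $Y=X\times S$. Let $Z=\wt X\times\wt S$, with the product topology and with projections $q_1,q_2$. We define continuous maps
$$\eta=(\wt p_1,\wt p_2):\wt Y\to Z,\qquad\rho'=\eta\circ\rho=\rho\times\rho:Y\to Z.$$
For $A\subset X$ and $B\subset S$ they satisfy
\begin{equation}\label{E:box}
\imin\eta(\wt A\times\wt B)=\wt{A\times B},\qquad\rho'^{-1}(\wt A\times\wt B)=A\times B.
\end{equation}

\begin{lem}\label{L:product}
Sheaves on $Z$ identify with sheaves on $X_{sa}\times S_{sa}$, in such a way that the maps $\eta$ and $\rho'$ induce the morphisms of sites with the same names.
\end{lem}

\begin{proof}
The finite unions of sets $\wt U\times\wt V$, with $U\in\op^c(X_{sa})$ and $V\in\op^c(S_{sa})$, form a basis of quasi-compact open sets of $Z$. Taking preimages by $\rho'$ maps this basis onto $\T'$ and preserves unions and intersections. It is injective: the difference of two members of the basis is a finite union of sets $\wt A\times\wt B$, and such a set is empty when $A\times B$ is. We conclude as in Lemma \ref{L:space}, using \eqref{E:box} for the last assertion.
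\end{proof}

\begin{prop}\label{P:eta}
For every $K\in D^+(\CC_Z)$, the adjunction morphism $K\to R\eta_*\imin\eta K$ is an isomorphism.
\end{prop}

\begin{proof}
By truncation it suffices to treat sheaves. Let $\PP$ be the class of sheaves for which the assertion holds. If two terms of a short exact sequence are in $\PP$, so is the third. The sheaf $R^j\eta_*L$ is associated to $\wt U\times\wt V\mapsto H^j(\wt{U\times V};L)$, so by (B) the class $\PP$ is also stable under filtrant inductive limits.

1) Call \emph{box} a set $\wt A\times\wt B$ with $A\subset X$ and $B\subset S$ closed and subanalytic. We claim that $K=\CC_{\wt A\times\wt B}$ is in $\PP$. Put $C=A\times B$, so that $\imin\eta K=\CC_{\wt C}$ and $\rho'^{-1}K=\CC_C$ by \eqref{E:box}. For $\gamma\in\wt Y$ and $(\alpha,\beta)\in Z$ we have
\begin{align*}
(R^j\rho_*\CC_C)_\gamma&\simeq\varinjlim_{W\in\gamma}H^j(W\cap C;\CC),\\
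(R^j\rho'_*\CC_C)_{(\alpha,\beta)}&\simeq\varinjlim_{U\in\alpha,\,V\in\beta}H^j((U\cap A)\times(V\cap B);\CC),
\end{align*}
where $U,V,W$ are open, subanalytic and relatively compact. At a point outside the closed set $\wt C$ (resp.\ $\wt A\times\wt B$), the spaces on the right are eventually empty. At a point of that set they are contractible for a cofinal family of indices, by Lemma \ref{L:star} applied to $Y$ (resp.\ to $X$ and $S$), and their cohomology then consists of the constants in degree zero. So the adjunction morphisms
$$u:\imin\eta K\to R\rho_*\CC_C,\qquad u':K\to R\rho'_*\CC_C$$
are isomorphisms. Since $u'$ is the composite of $K\to R\eta_*\imin\eta K$ with $R\eta_*(u)$, the claim follows.

2) The intersection of two boxes is a box. By induction on the number of boxes, the exact sequences
$$0\to\CC_{E\cup E'}\to\CC_E\oplus\CC_{E'}\to\CC_{E\cap E'}\to0\qquad(E,E'\text{ closed})$$
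show that $\CC_E\in\PP$ when $E$ is a finite union of boxes. The complement of $\wt U\times\wt V$ is a union of two boxes. Hence an arbitrary closed set $E$ is a filtrant intersection of finite unions of boxes $E_i$, and $\CC_E\simeq\varinjlim_i\CC_{E_i}$ is in $\PP$. For closed sets $E'\subset E$, the kernel $\CC_{E\setminus E'}$ of $\CC_E\twoheadrightarrow\CC_{E'}$ is then in $\PP$ too.

3) Since $\CC$ is a field, a sheaf generated by one local section $s$ is isomorphic to $\CC_{\mathrm{supp}(s)}$. The set $\mathrm{supp}(s)$ is locally closed, so this sheaf is in $\PP$ by 2). A sheaf generated by finitely many local sections is an iterated extension of such sheaves, and any sheaf is the filtrant union of its finitely generated subsheaves. So $\PP$ contains every sheaf.
\end{proof}

\section{Construction of $F^S$ by direct image}\label{S:3}

Consider the continuous maps
$$\varphi=(\wt p_1,\ \rho\circ\lambda\circ\wt p_2):\wt Y\to Z,\qquad\mu=\lambda\times\lambda:Z\to Y.$$
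By \eqref{E:nat} we have
\begin{equation}\label{E:key}
\mu\circ\eta=\lambda=\mu\circ\varphi.
\end{equation}

\begin{lem}\label{L:phi}
There is an isomorphism $F^{S,\sharp}\simeq\varphi_*F$, natural in $F\in\Mod(\CC_{Y_{sa}})$. Hence $(\cdot)^{RS,\sharp}\simeq R\varphi_*$ and $(\cdot)^{RS}\simeq\imin\eta R\varphi_*$.
\end{lem}

\begin{proof}
Let $U\subset X$ and $V\subset S$ be open and subanalytic. By \eqref{E:lambda} and \eqref{E:box},
$$\imin\varphi(\wt U\times\wt V)=\imin\eta(\wt U\times\imin\lambda(V))=\bigcup_{W\subset\subset V}\wt{U\times W}.$$
This union is filtrant, so
$$\Gamma(\wt U\times\wt V;\varphi_*F)\simeq\varprojlim_{W\subset\subset V}\Gamma(U\times W;F),$$
compatibly with restrictions. Thus the presheaf \eqref{E:def} is the restriction of the sheaf $\varphi_*F$ to a basis of $Z$, and its associated sheaf is $\varphi_*F$. The derived statements follow since $\imin\eta$ is exact.
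\end{proof}

\begin{lem}\label{L:key}
For $K\in D^b(\CC_Z)$ and $F\in D^+(\CC_{Y_{sa}})$ there is a natural isomorphism
$$\imin\rho\rh(\imin\eta K,F^{RS})\simeq\imin\rho\rh(\imin\varphi K,F).$$
\end{lem}

\begin{proof}
By Lemma \ref{L:lambda} and \eqref{E:key} we have $R\mu_*R\eta_*\simeq\imin\rho\simeq R\mu_*R\varphi_*$. Together with Lemma \ref{L:phi}, this gives
\begin{align*}
\imin\rho\rh(\imin\eta K,F^{RS})
&\simeq R\mu_*R\eta_*\rh(\imin\eta K,\imin\eta R\varphi_*F)\\
&\simeq R\mu_*\rh(K,R\eta_*\imin\eta R\varphi_*F)\\
&\simeq R\mu_*\rh(K,R\varphi_*F)\\
&\simeq R\mu_*R\varphi_*\rh(\imin\varphi K,F)\\
&\simeq\imin\rho\rh(\imin\varphi K,F).
\end{align*}
The second and fourth isomorphisms are (A), and the third is Proposition \ref{P:eta}.
\end{proof}

\begin{nt}\label{N:rc}
For complexes $G$ on $X_{sa}$ and $H$ on $S_{sa}$ we write $G\boxtimes H=\wt p_1^{\,-1}G\otimes\wt p_2^{\,-1}H$. As usual, an $\R$-constructible complex is regarded as a subanalytic one through $\rho_*$. This causes no ambiguity: on $\R$-constructible sheaves $\rho_*$ is exact, commutes with $\otimes$ and inverse images, and sends $\CC_U$ to $\CC_{\wt U}$ for $U$ open and subanalytic (\cite[\S1.1, Propositions 1.3.1 and 1.3.3]{P}).
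\end{nt}

We now reach the main result of \cite{MP}.

\begin{prop}\label{P:main}
For $F\in D^b(\CC_{(X\times S)_{sa}})$, $G\in D^b_{\rc}(\CC_X)$ and $H\in D^b_{\rc}(\CC_S)$ there are natural isomorphisms
\begin{align*}
\imin\rho\rh(G\boxtimes H,F^{RS})&\simeq\imin\rho\rh(G\boxtimes\rho_!H,F)\\
&\simeq\rh(\CC_X\boxtimes H,\imin\rho\rh(G\boxtimes\CC_S,F)).
\end{align*}
Moreover $\imin\rho F\simeq\imin\rho F^{RS}\simeq\rho'^{-1}F^{RS,\sharp}$.
\end{prop}

\begin{proof}
1) Let $K=\imin{q_1}\rho_*G\otimes\imin{q_2}\rho_*H$. Then $\imin\eta K\simeq G\boxtimes H$ and, by Lemma \ref{L:lambda},
$$\imin\varphi K\simeq G\boxtimes\imin\lambda\imin\rho\rho_*H\simeq G\boxtimes\rho_!H.$$
So the first isomorphism is Lemma \ref{L:key}.

2) Since $\rho_!\simeq\imin\lambda$ and $\lambda\circ\wt p_2=p_2\circ\lambda$, we have
$$G\boxtimes\rho_!H\simeq\imin\lambda(\CC_X\boxtimes H)\otimes(G\boxtimes\CC_S).$$
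The adjunction between $\otimes$ and $\rh$, followed by (A), gives
\begin{align*}
R\lambda_*\rh(G\boxtimes\rho_!H,F)
&\simeq R\lambda_*\rh(\imin\lambda(\CC_X\boxtimes H),\rh(G\boxtimes\CC_S,F))\\
&\simeq\rh(\CC_X\boxtimes H,R\lambda_*\rh(G\boxtimes\CC_S,F)).
\end{align*}
This is the second isomorphism, because $R\lambda_*\simeq\imin\rho$.

3) For the last assertion, take $K=\CC_Z$ in Lemma \ref{L:key} and use $\rho'=\eta\circ\rho$.
\end{proof}

Applying $R\Gamma(Y;\cdot)$ and using $\imin\rho\simeq R\lambda_*$ once more, we get the global version, which is Lemma 3.6 of \cite{MP}:

\begin{cor}\label{C:global}
With $F,G,H$ as in Proposition \ref{P:main},
\begin{align*}
\Rh(G\boxtimes H,F^{RS})&\simeq\Rh(G\boxtimes\rho_!H,F)\\
&\simeq\Rh(\CC_X\boxtimes H,\imin\rho\rh(G\boxtimes\CC_S,F)).
\end{align*}
\end{cor}

\begin{oss}\label{R:general}
Constructibility entered only through Notations \ref{N:rc}. Let $F\in D^+(\CC_{Y_{sa}})$, $G\in D^b(\CC_{X_{sa}})$ and $H\in D^b(\CC_{S_{sa}})$ be arbitrary. The same proof, with $K=\imin{q_1}G\otimes\imin{q_2}H$, gives
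\begin{align*}
\imin\rho\rh(G\boxtimes H,F^{RS})&\simeq\imin\rho\rh(G\boxtimes\rho_!\imin\rho H,F)\\
&\simeq\rh(\CC_X\boxtimes\imin\rho H,\imin\rho\rh(G\boxtimes\CC_S,F)).
\end{align*}
\end{oss}

\section{The sheaves $\db^{t,S}_{X\times S}$, $\OO^{t,S}_{X\times S}$ and $\OO^{\mathrm{w},S}_{X\times S}$}\label{S:4}

As an illustration, we recover the formulas of \cite{MP} for $\db^{t,S}_Y=(\db^t_Y)^S$ and, when $X$ and $S$ are complex manifolds, for $\OO^{t,S}_Y=(\OO^t_Y)^{RS}$ and $\OO^{\mathrm{w},S}_Y=(\OO^{\mathrm{w}}_Y)^{RS}$. By \cite[\S\S7.2--7.3]{KS2}, for $L\in D^b_{\rc}(\CC_Y)$ the functor $\imin\rho\rh(L,\cdot)$ sends $\db^t_Y$, $\OO^t_Y$ and $\OO^{\mathrm{w}}_Y$ respectively to $\tho(L,\db_Y)$, $\tho(L,\OO_Y)$ and $D'L\wtens\OO_Y$.

\begin{prop}
Let $G\in D^b_{\rc}(\CC_X)$, $H\in D^b_{\rc}(\CC_S)$ and $L=G\boxtimes\CC_S$. Then, with $X$ and $S$ complex in $(2)$ and $(3)$,
\begin{enumerate}
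\item $\imin\rho\rh(G\boxtimes H,\db^{t,S}_Y)\simeq\rh(\CC_X\boxtimes H,\tho(L,\db_Y))$,
\item $\imin\rho\rh(G\boxtimes H,\OO^{t,S}_Y)\simeq\rh(\CC_X\boxtimes H,\tho(L,\OO_Y))$,
\item $\imin\rho\rh(G\boxtimes H,\OO^{\mathrm{w},S}_Y)\simeq\rh(\CC_X\boxtimes H,D'L\wtens\OO_Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
These are cases of Proposition \ref{P:main}, provided that $(\db^t_Y)^{RS,\sharp}$ is concentrated in degree zero. For $U\in\op^c(X_{sa})$ and $V\in\op^c(S_{sa})$, Proposition \ref{P:eta} and Corollary \ref{C:global} give
$$R\Gamma(U\times V;(\db^t_Y)^{RS,\sharp})\simeq R\Gamma(X\times V;\tho(\CC_{U\times S},\db_Y)).$$
The right hand side is concentrated in degree zero, since $\tho(\CC_{U\times S},\db_Y)$ is a sheaf of $\mathcal{C}^\infty_Y$-modules. As the sets $\wt U\times\wt V$ form a basis of $Z$, this completes the proof.
\end{proof}

\end{document}
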